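# On the Linear Diversity-Multiplexing Tradeoff in Half-Duplex Relay Networks of Arbitrary Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers single-antenna half-duplex relay networks with quasi-static Rayleigh fading and an arbitrary connectivity graph $G$. Let $d_G$ be the minimum cut, and let $d'_G$ be the smallest minimum cut that remains when one relay is deleted. Oveis Gharan, Bayesteh and Khandani proved that their random sequential (RS) scheme achieves the diversity-multiplexing tradeoff (DMT) $d_G(1-r)$ in two-hop multiple-relay networks. We determine all networks in which this line is achievable. For $d_G\ge3$, some scheme achieves it if and only if $d'_G\ge d_G/2$, and then the RS scheme with a new timing does. More generally, for $d_G\ge 3$ the exact DMT of the retimed scheme is
$$D_G(1-r)+(d_G-D_G)(1-2r)^+,\qquad D_G=\min\{d_G,2d'_G\},$$
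and no amplify-and-forward scheme without signal boosting does better. We also characterize the networks, with one or several transmitters, whose optimum DMT meets the MISO bound.

## I. Introduction

### A. Motivation

The DMT [1] measures the reliability available at each rate in the high-SNR regime. In a single-antenna relay network, the diversity gain is at most $d_G$ and the multiplexing gain is at most one. Full-duplex relays can always achieve the line $d_G(1-r)$ between these two extremes [7]. If the edges at one terminal form a minimum cut, this line is the MISO (or SIMO) bound and is optimum.

Half-duplex relays can approach multiplexing gain one at full diversity only if several paths are active together. These paths interfere, and the interference may cancel the useful signal. We ask in which networks the line can still be achieved, and what is lost in the others.

### B. Related Works

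Azarian *et al.* [2] find the best amplify-and-forward (AF) tradeoff of the single-relay channel. Yang and Belfiore [3] introduce slotted AF, which approaches the MISO bound with isolated relays.

Our starting point is the work of Oveis Gharan, Bayesteh and Khandani [4]. Their RS scheme achieves the optimum DMT $K(1-r)$ in two-hop networks with $K>1$ possibly interfering relays and no direct link, and its analogue for several transmitters [4, Theorems 3 and 5]. For a general graph, they prove the lower-bound $d_G(1-l_Gr)^+$, where $l_G$ is the maximum path length, and the upper-bound $d_G(1-r)$ [4, Theorem 1].

The closest work on multi-hop networks is by Sreeram, Birenjith and Kumar [5]. They achieve $d_G(1-r)$ by AF in several families:

- three or more parallel paths with interference;
- four or more isolated parallel paths with a direct link;
- fully connected layered networks, and other layered networks satisfying a sufficient condition.

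Pawar, Avestimehr and Tse [6] show that quantize-map-and-forward (QMF) [7] achieves the cut-set DMT of any fixed schedule. They obtain the MISO bound for two-hop networks with a direct link, and leave the choice of the schedule in general networks open. Kolte, Özgür and Diggavi [8] study networks in which the optimum DMT requires channel-dependent schedules.

Several of our tools have been used before. Time-varying random rotations at the relays appear in [4], [9], [10]. Edmonds' matching polytope [11] describes half-duplex scheduling in networks *without* interference [12], [13]. The determinant identity in Lemma 1 is of the kind used in linear network coding [14].

### C. Contributions

We keep the relay operation of [4], but drop its requirement that the end-to-end channel matrix be triangular. In its place, we give a combinatorial condition under which interference causes no loss of diversity. Our main task is to construct schedules that satisfy this condition on an arbitrary graph. The results are as follows.

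1. We derive the exact DMT of the retimed scheme in every network, and prove that it is the best among non-boosting AF schemes (Theorem 1). For $d_G\ge3$, it depends only on the two integers $d_G$ and $d'_G$.
2. We give a necessary and sufficient condition for $d_G(1-r)$ to be achievable by *any* scheme (Theorem 2). The necessity holds even with global channel knowledge and dynamic schedules.
3. We replace the two-hop hypothesis of [4, Theorems 3 and 5] by a condition that is necessary and sufficient (Theorems 2 and 3).

Section II gives the model and Section III the scheme. Section IV derives its DMT. Section V treats optimality among all schemes, and Section VI concludes.

### D. Notations

We write $x^+=\max\{x,0\}$, and $\mathbf A^H$ for the conjugate transpose of $\mathbf A$. The relation $f\doteq P^{-a}$ means $\log f/\log P\to-a$. An arc $u\to v$ has *tail* $u$ and *head* $v$. Ancestors and descendants in an acyclic digraph are always proper. Throughout, $0<r\le1$.

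## II. System Model

The network is a simple undirected graph $G=(V,E)$. Its nodes are a transmitter $s$ that never listens, a receiver $t$ that never transmits, and $K\ge1$ half-duplex relays. Each node has one antenna and power $P$ in every fading block. A listening node $v$ receives
$$y_v=\sum_{\{u,v\}\in E}h_{\{u,v\}}x_u+n_v .$$
The gains and the noises are independent $\mathcal{CN}(0,1)$ variables, and the gains are constant during a block. As in [4], the diversity gain is the exponent of the outage probability at rate $r\log P$. Its supremum over all schemes in which relays know their incoming gains and $t$ knows all gains is denoted by $d_{opt}(r)$.

A *non-boosting AF scheme* works in frames whose length does not depend on $P$. At each time, a relay either listens or sends a linear combination of the symbols it received earlier in the frame. The coefficients are bounded independently of $P$. Modes and coefficients may be random and may depend on all the gains. Let $d_{AF}(r)$ be the supremum of the diversity gains of these schemes.

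Let $d_G\ge1$ be the minimum number of edges separating $s$ from $t$, and define
$$d'_G=\min_{v\text{ relay}}d_{G-v},\qquad D_G=\min\{d_G,2d'_G\}.$$

All flows go from $s$ to $t$. For a flow $f$, we write $|f|$ for its value and $f(e)$ for its total on the edge $e$. The *load* of a relay is the flow through it. A *pair* is a flow made of two distinct $s$–$t$ paths with no common relay, each carrying one unit. Let $\mathcal M$ be the convex hull of the matchings of $G$, and define the linear program
$$\Phi_G(r)=\max\big\{|f|-Tr:\ T\ge0,\ f\text{ a flow},\ f(e)\le1\ \forall e,\ (f(e))_e\in T\mathcal M\big\}.\tag{1}$$
Cancelling cycles preserves feasibility, so flows may be taken acyclic.

We use the max-flow min-cut theorem with edge and relay capacities, and the following two facts.

**(F1)** [15] Suppose that an integral flow satisfies $m$ times given integral lower and upper bounds on its arcs. Then it is a sum of $m$ integral flows that satisfy the given bounds. By splitting nodes, bounds may also be placed on the value, on the loads, and on nested sets of arcs at $s$ and at $t$.

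**(F2)** [11] A vector $x\ge0$ lies in $\mathcal M$ if and only if the edges at each node have total weight at most $1$, and the edges inside each odd node set $U$ have total weight at most $(|U|-1)/2$.

## III. Proposed Timing for the Random Sequential (RS) Scheme

**Definition 1.** A *schedule* consists of an order $<$ on $V$, with $s$ first and $t$ last, and a list of $S$ slots. Each slot is a set of *hops* $u\to v$, with $\{u,v\}\in E$ and $u<v$, no two of which share a node. Over the whole list, every relay is a head as often as it is a tail. We denote by $L$ the number of hops leaving $s$. The directed edges that occur as hops are the *arcs* of the schedule.

The hops split into $L$ paths from $s$ to $t$, each of length at most $K+1$. A frame consists of $B+K$ periods of $S$ slots. In each of the first $B$ periods, $s$ launches one Gaussian symbol on each path. A symbol makes one hop per period, in the slot assigned to that hop. Nodes with nothing to send are silent.

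Before forwarding a symbol, relay $v$ multiplies it by $\alpha_ve^{\mathrm i\theta}$, where
$$\alpha_v=\Big(1+\sum_{u}|h_{\{u,v\}}|\Big)^{-1}\le1 .$$
By Minkowski's inequality, this meets the power constraint for $P\ge1$. The phases $\theta$ are uniform, and independent across hops and frames. A codeword spans many frames, and $t$ needs only the equivalent end-to-end channel of each frame.

This is the scheme of [4] with fresh phases in each frame and without the ban on noncausal interference. We keep the name RS, and write $d_{RS}(r)$ for the supremum of its diversity gain over all schedules and all $B$.

We now define the condition that replaces triangularity. A hop $u\to w$ *jumps over* $v$ if $u<v<w$. Fix a threshold node $\tau>s$, and partition the arcs into *bundles*:

- $O_v$, for $v\ge\tau$, consists of the arcs leaving $v$.
- $I_v$, for any $v$, consists of the arcs $u\to v$ with $u<\tau$.

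The node $v$ is the *centre* of these bundles. A slot has at most one hop in each bundle. The slots that have one are the *slots of the bundle*.

In such a slot, another arc of the bundle is *exposed* if its end other than the centre belongs to a hop of the slot that jumps over the centre. The slot is *pure* if it exposes no arc. A *chain* is a sequence of slots of the bundle in which the hop of each slot is neither the hop nor an exposed arc of an earlier slot.

**Definition 2.** A schedule is *$n$-good* if, for some $\tau$, the slots of each bundle can be partitioned into at most $n$ chains. The line $\ell-Tr$ is *attainable* if, for some $n$, there is an $n$-good schedule with $L\ge\ell n$ and $S=Tn$.

An $n$-good schedule uses each arc at most $n$ times. Deleting hops from slots preserves chains.

## IV. Diversity-Multiplexing Tradeoff

Subsection A shows that the RS scheme achieves every attainable line. Subsection B constructs good schedules. Subsection C proves the matching upper-bound.

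### A. Interfering Paths

**Lemma 1.** *If $\ell-Tr$ is attainable, then $d_{RS}(r)\ge\ell-Tr$.*

*Proof.* The frame is itself an $n'$-good schedule with $L'=BL$ paths and $S'=(B+K)S$ slots, where $n'=(B+K)n$. It suffices to prove that its diversity gain is at least $(L'-S'r)/n'$, and then to let $B\to\infty$.

Let $\mathbf H_i$ be the square matrix of *all* gains from the tails to the heads of slot $i$ of the frame. We arrange it so that the gains of the hops lie on the diagonal. Empty determinants equal $1$.

*Step 1: The rate.* Let $\mathbf F$ be the $L'\times L'$ end-to-end matrix. Let $\mathbf x$ list the symbols sent on all hops of the frame. Without noise, the received symbols are $\mathbf y=\mathbf H\mathbf x$, where $\mathbf H=\mathrm{diag}(\mathbf H_i)$. If hop $e$ is followed by hop $e^+$ with relay coefficient $g_e$, put $w_e=x_{e^+}-g_ey_e$. Consider the linear maps
$$\Lambda_1:\mathbf x\mapsto(\text{symbols sent by }s,\ \mathbf w),\qquad 
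\Lambda_2:\mathbf x\mapsto(\text{symbols received by }t,\ \mathbf w).$$
In time order, $\Lambda_1$ is triangular with unit diagonal. Moreover, $\Lambda_2\Lambda_1^{-1}$ is block triangular with diagonal blocks $\mathbf F$ and $\mathbf I$. Hence $\det\mathbf F=\pm\det\Lambda_2$.

Each $g_e$ occurs in only one row of $\Lambda_2$. Thus $\det \mathbf F$ is affine in each $g_e$, and the coefficient of $\prod_eg_e$ is $\pm\prod_i\det\mathbf H_i$. Jensen's formula gives $\mathbb E\log|ae^{\mathrm i\theta}+b|\ge\log|a|$. Applying this to one phase at a time, we get
$$\mathbb E_\theta\log|\det\mathbf F|\ge\sum_e\log|g_e|+\sum_i\log|\det\mathbf H_i|.$$

All gains have modulus at most $\log P$, except with a probability that decays faster than every power of $P$. In that case, $\log|g_e|$ and the log-determinant of the noise covariance $\mathbf Q\succeq\mathbf I$ are $O(\log\log P)$. The mutual information per frame is therefore
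$$\mathbb E_\theta\log\det(\mathbf I+P\mathbf Q^{-1}\mathbf F\mathbf F^H)\ge L'\log P+\sum_i\log|\det\mathbf H_i|^2-O(\log\log P).\tag{2}$$

*Step 2: Factoring the determinants.* List the bundles as $\mathcal B_1,\mathcal B_2,\dots$, taking first the $O_v$ in decreasing order of $v$ and then the $I_v$ in increasing order of $v$. Let $\mathbf H_i^{(j)}$ be the principal submatrix of $\mathbf H_i$ for the hops in $\mathcal B_j\cup\mathcal B_{j+1}\cup\cdots$. Call these the remaining hops.

Consider an entry $h_{\{x,y\}}$ of $\mathbf H_i^{(j)}$, where $x$ is the tail of a remaining hop and $y$ is the head of a remaining hop.

- If $\{x,y\}$ is an arc of $O_v$, then $x\ge v$. The hop leaving $x$ lies in $O_x$, which is listed no later than $O_v$.
- If $\{x,y\}$ is an arc of $I_v$, then $y\le v$. The hop entering $y$ lies in $I_y$ or in some $O_u$, which is listed no later than $I_v$.

Hence $\mathbf H_i^{(j)}$ contains no gain from $\mathcal B_1,\dots,\mathcal B_{j-1}$.

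Suppose that the entry belongs to $\mathcal B_j$ itself. If $\mathcal B_j=O_v$, then $x=v$, and the hop entering $y$ either leaves $v$ or jumps over $v$. If $\mathcal B_j=I_v$, then $y=v$, and the hop leaving $x$ either enters $v$ or jumps over $v$. So the entry is the gain of the slot's hop in $\mathcal B_j$, or of an exposed arc.

For a slot $i$ with hop $e\in\mathcal B_j$, the gain $h_e$ occurs just once in $\mathbf H_i$. It follows that
$$\xi_{i,j}:=\frac{\det\mathbf H_i^{(j)}}{\det\mathbf H_i^{(j+1)}}=h_e+\phi_{i,j},$$
where $\phi_{i,j}$ depends only on the gains of exposed arcs, of later bundles and of unused edges. The denominator is a nonzero polynomial, so it is almost surely nonzero. Also, $\det\mathbf H_i=\prod_j\xi_{i,j}$, where the product is over the bundles in which slot $i$ has a hop.

*Step 3: A negative moment.* Fix $0<\gamma<1$. For $h\sim\mathcal{CN}(0,1)$, the constant $c=\max\{1,\sup_{z\in\mathbb C}\mathbb E|h+z|^{-2\gamma}\}$ is finite.

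Fix all gains outside $\mathcal B_j$, and consider one chain of $\mathcal B_j$. The gain of its last hop occurs in no other $\xi_{i,j}$ of the chain. Integrating the hop gains from last to first gives
$$\mathbb E\prod_{i\in\text{chain}}|\xi_{i,j}|^{-2\gamma}\le c^{|\mathcal B_j|}.$$
By Hölder's inequality over the $n'$ chains, $\mathbb E\prod_i|\xi_{i,j}|^{-2\gamma/n'}\le c^{|\mathcal B_j|}$. We now integrate over $\mathcal B_1$, then over $\mathcal B_2$, and so on, and obtain
$$\mathbb E\prod_i|\det\mathbf H_i|^{-2\gamma/n'}\le c^{|E|}.$$
By (2) and Markov's inequality, the outage probability is at most $P^{-\gamma(L'-S'r)/n'+o(1)}$. Letting $\gamma\to1$ completes the proof. ∎

**Lemma 2.** *Suppose that each arc of a bundle is used at most $n$ times. The slots of the bundle split into at most $n$ chains in each of the following cases.*

*(a) At most $n$ slots are impure.*

*(b) The number $n$ is even, each slot exposes at most one arc, and each arc is the hop of at most $n/2$ impure slots.*

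*(c) Each slot exposes at most one arc. A fixed arc $e_0$ is involved, as the hop or as the exposed arc, in every impure slot. For each $e\ne e_0$, at most $n$ slots involve both $e$ and $e_0$.*

*Proof.* It suffices to distribute the slots among $n$ classes so that, within a class, the hops are distinct and the relation from hops to exposed arcs has no cycle. Pure slots can be added at the end, since each arc is used at most $n$ times.

In case (a), put the impure slots in different classes.

In case (b), number the arcs. Use $n/2$ classes for the slots whose exposed arc has a smaller number than their hop, and the other $n/2$ classes for the other impure slots.

In case (c), put the impure slots with hop $e_0$ in different classes. For each $e\ne e_0$, put the impure slots with hop $e$ in different classes, avoiding the classes in which $e_0$ exposes $e$. ∎

### B. Construction of the Schedules

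**Lemma 3.** *If $(f,T)$ is a rational feasible point of (1) with $|f|\le2$, then $|f|-Tr$ is attainable.*

*Proof.* Take $f$ acyclic, order the nodes topologically, and put $\tau=t$. For a suitable $n$, the flow $nf$ is a sum of $Tn$ matchings, which we take as the slots. If a relay $v$ has load $\lambda$, then the arcs jumping over $v$ carry $|f|-\lambda$. Thus at most $n\min\{\lambda,2-\lambda\}\le n$ slots of $I_v$ are impure. All slots of $I_t$ are pure. Lemma 2(a) applies. ∎

**Lemma 4.** *If $d_G\ge3$ and $d'_G\ge2$, then $3-3r$ is attainable.*

*Proof.* Consider acyclic half-integral flows of value $3$ in simple graphs, with $f(e)\le1$ and loads at most $3/2$. We ignore arcs and relays that carry no flow. A relay is *heavy* if its load is $3/2$, and *light* otherwise. Two heavy relays are *mates* if neither is an ancestor of the other.

The loads of two mates add up to $3$, and any $s$–$t$ path has positive weight in some path decomposition. Hence every $s$–$t$ path contains exactly one of two mates. Call the flow *admissible* if every heavy relay has a mate.

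An admissible flow exists in $G$. Give capacity $3/2$ to each relay that belongs to a two-relay separator of $s$ and $t$. Give capacity $1$ to all other relays and to all edges. By hypothesis, a separating set with fewer than three elements consists of two relays. So there is an acyclic half-integral flow of value $3$. Each heavy relay belongs to a two-relay separator of capacity exactly $3$, whose other member is its mate.

*Step 1: Every admissible flow satisfies $f/3\in\mathcal M$.* The node constraints of (F2) are clear. By (F1), $2f$ is a sum of three pairs, which we regard as cycles $C_1,C_2,C_3$ through $s$ and $t$. We must show that these cycles have at most $3(|U|-1)$ edges in total inside any odd set $U$.

This holds for $|U|\le3$, since an edge lies on at most two of the cycles. Also, a cycle has at most $|U|-1$ edges inside $U$ unless its node set is $U$. So assume that $U$ is the node set of $C_1$ and that $|U|\ge5$.

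A *defect* of $C_i$ is either a node of $U$ missed by $C_i$, or a maximal run of consecutive nodes of $C_i$ outside $U$. The number of edges of $C_i$ inside $U$ is $|U|$ minus its number of defects. We therefore need three defects in total. Every light relay is missed by some cycle, and so belongs to a defect. Every heavy relay lies on all three cycles. If there is no heavy relay, the relays of $U$ give three defects.

Otherwise, let $u$ be the first heavy relay in a topological order, and let $u'$ be its first mate. Neither has a heavy ancestor, since a heavy ancestor of $u'$ would be an earlier mate of $u$. Let $A$ be the set of relays that are ancestors of $u$ or $u'$. Every defect that meets $A$ lies in $A$, because a run avoids $u$ and $u'$.

An arc from $s$ carries at most $1$, so both $u$ and $u'$ have an in-neighbour in $A$. Thus $A$ contains a defect. If $A\cap U=\emptyset$, it contains two, namely runs leading into $u$ and into $u'$. Define $A'$ symmetrically at the receiver. It is disjoint from $A$, because its members have heavy ancestors.

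Suppose that there are at most two defects. Then $A$ and $A'$ each consist of one node of $U$, and there are no other light relays.

We claim that mates are then unique. If $y<y'$ had a common mate, they would lie on the same $s$–$t$ paths. Let $x$ be the first out-neighbour of $y$, so that $x$ is $y'$ or an ancestor of $y'$. Any arc into $x$ other than $y\to x$ would lie on a path through $y'$ that avoids $y$. So $x$ has only one incoming arc and is light. But $x$ has a heavy ancestor and a heavy descendant, so $x\notin A\cup A'$. This proves the claim.

The number of heavy relays is therefore even. Since $U$ has exactly four other nodes, $|U|$ is even, a contradiction.

*Step 2: Controlling simultaneous transmissions.* Let $\mathcal X$ be a family of couples of mates, each couple having a common out-neighbour. We claim that there is a random matching with mean $f/3$ in which the two members of each couple in $\mathcal X$ are both tails with probability $1/3$. We use induction on $|\mathcal X|$, over all admissible flows. Step 1 is the case $\mathcal X=\emptyset$.

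Take $\{u,u'\}\in\mathcal X$, and split the arcs into those before and those after this couple. Complete the first part to a flow by adding a new relay $z$, arcs $u\to z$ and $u'\to z$ of value $1/2$, and arcs $u\to t$, $u'\to t$ and $z\to t$ of value $1$. Complete the second part by the mirror-image construction at $s$.

Both flows are admissible. Indeed, suppose that a heavy relay $w$ and its mate lie strictly on opposite sides of $\{u,u'\}$. A member of $\{u,u'\}$ that shares a path with this mate shares no path with $w$, so it is also a mate of $w$.

The arcs entering any given node lie in one part, and so do the arcs leaving it. Hence, for every other couple in $\mathcal X$, all arcs leaving its two members lie in one part. Assign the couple to that part, and apply the induction hypothesis to both completed flows.

In the random matching of the first flow, $u$, $u'$ and $t$ are always covered. Thus $u$ and $u'$ are both tails exactly when $z$ is a head, which has probability $1/3$. Each of them is a tail with probability $1/2$. Their joint modes (tail, tail), (tail, head), (head, tail) and (head, head) therefore have probabilities $\frac13,\frac16,\frac16,\frac13$.

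By symmetry, the second flow gives the same law. Couple the two random matchings so that these modes agree, delete the added arcs, and take the union. This proves the claim.

*Step 3: The chains.* Apply Step 2 to all couples of mates with a common out-neighbour. The constraints are rational and linear, so the distribution can be realized by $3n$ equally likely slots, with $n$ even. Use a topological order and $\tau=t$. Lemma 2(a) covers $I_t$, and $I_v$ for light $v$. Let $v$ be heavy, so that $I_v$ has $3n/2$ slots.

Suppose that $v$ has a light in-neighbour $x$. At least $n/2$ slots have the hop $x\to v$. Since $x$ is a tail in at most $n$ slots, it is not a tail in at least $n/2$ slots of $I_v$. Form $n/2$ chains, each made of a slot of the second kind followed by a slot of the first kind. The other $n/2$ slots form chains by themselves.

Otherwise, every in-neighbour of $v$ is heavy or is $s$, and there are at least two of them. No in-neighbour $u$ is an ancestor of a heavy in-neighbour $u'$. For if it were, every node on a path through $u\to v$ would be an ancestor or a descendant of $u'$, and that path would avoid both $u'$ and its mate.

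Hence the in-neighbours are heavy and pairwise mates. As $|f|=3$, there are exactly two. Both are tails in any impure slot, so Step 2 leaves at most $n$ impure slots. Lemma 2(a) applies. ∎

**Lemma 5.** *Let $D\ge3$ be an integer. If $d_G\ge D$ and $d'_G\ge D/2$, then $D-Dr$ is attainable.*

*Proof.* We use induction on $D$, starting from Lemma 4. Let $D\ge4$.

*Step 1: The flow.* Suppose that $\{s,t\}\in E$ and $d'_G>D/2$. Deleting the direct link leaves a graph that satisfies the hypothesis for $D-1$. Add to its $n$-good schedule $n$ slots that contain only $s\to t$. The result is $n$-good, because all slots of $I_t$ are pure.

In the other cases, give capacity $1$ to the edges and $D/2$ to the relays. Every separating set has capacity at least $D$, whether it contains zero, one or more relays. Let $f$ be an acyclic half-integral flow of value $D$, and order the nodes topologically. A relay $v$ with $d_{G-v}=D/2$ must have load $D/2$. Hence
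$$\text{there is no direct link, or some relay has load }D/2.\tag{3}$$

Let $\sigma$ be the first node such that the arcs from $s$ to nodes $\le\sigma$ carry at least $D/2$. Let $\tau$ be the last node such that the arcs to $t$ from nodes $\ge\tau$ carry at least $D/2$. Both are relays.

We have $\sigma\le\tau$. Without a direct link, more than $D/2$ reaches $t$ from relays $\le\tau$, and this flow left $s$ towards relays $\le\tau$. If a relay $v$ has load $D/2$, then $\sigma\le v\le\tau$. We use $\tau$ as the threshold.

*Step 2: Blocks.* Since $4f(e)\le D$, fact (F1) writes $4f$ as a sum of $D$ *blocks* with the following properties.

- A block consists of four edge-disjoint paths and has loads at most $2$.
- If $a<b<c$ are the first three out-neighbours of $s$ in the block, then $b\le\sigma\le c$.
- If $a'>b'>c'$ are the last three in-neighbours of $t$ in the block, then $b'\ge\tau\ge c'$.

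Each arc belongs to at most four blocks.

In each block $b<b'$. Otherwise $b=\sigma=\tau=b'$. Then three paths enter $t$ from nodes $\le b$, while only two paths leave $s$ towards nodes $\le b$. So one of the three is the direct link, another enters $t$ from a relay before $b$, and $b$ has load $1$ in the block. But (3) then gives a relay of load $D/2$. This relay must be $b$, and it has load $2$ in every block, a contradiction.

Call an arc of a block *initial* if its head is $\le b$, *final* if its tail is $\ge b'$, and *regular* otherwise. An initial arc and a final arc never share a node. The initial arcs are $s\to b$ and those of a path
$$s\to a=a_0\to a_1\to\cdots\to a_k,\qquad a_k\le b.$$
The block has a *short start* if $k=0$. A *short end* is defined symmetrically. We choose the decomposition of $4f$ with the smallest total number of short starts and short ends.

*Step 3: Eight slots per block.* By (F1), a block splits into two pairs, numbered $0$ and $1$, such that $s\to a$ is in pair $0$, $s\to b$ is in pair $1$, and $a'\to t$ and $b'\to t$ are in different pairs.

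Give each pair four slots, indexed by two bits, one bit for each of its paths. A regular arc is active in the two slots in which the bit of its path equals the parity of its position on the path.

Let $e^0$ be the arc of pair $0$ leaving $a_k$, and let $e^1$ be the arc of pair $1$ leaving $b$. Both are regular. The other path of pair $i$ leaves $s$ by a regular arc. Name the slots of pair $i$ as follows.

| | $e^i$ active | $e^i$ idle |
|---|---|---|
| regular arc at $s$ idle | $X_i$ | $Y_i$ |
| regular arc at $s$ active | $W_i$ | $Z_i$ |

The initial arcs are placed as follows.

- If $k=0$, put $s\to a$ in $Y_0,X_1$, and put $s\to b$ in $X_0,Y_1$.
- If $k\ge1$, put $s\to a$ in $X_0,X_1$, and put $s\to b$ in $Y_0,Y_1$. Put $a_{k-1}\to a_k$ in $Z_0,Z_1$. Going backwards, put the other arcs between relays alternately in $W_0,W_1$ and in $Z_0,Z_1$.

The table shows that no node is used twice in a slot, also when $a_k=b$. The final arcs are placed by the mirror-image rule.

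Every arc of every block now has two slots. So $L=S=8D$, and each arc is used at most eight times. We show that the schedule is $8$-good.

*Step 4: The bundles $I_v$ with $v>\sigma$.* Here the hop in the bundle, and any hop that exposes an arc, have head $>b$ and tail $<\tau\le b'$. Both are therefore regular, and they lie on the two paths of one pair. The other path has at most one arc that jumps over $v$. That arc, if regular, is active in just one of the two slots of the hop. Lemma 2(b) applies.

*Step 5: The bundles $I_v$ with $v\le\sigma$.* We verify Lemma 2(c) with $e_0=(s\to v)$. First consider a single block.

Let the hop be $u\to v$ with $u\ne s$. If it is initial, all relays of the block before $v$ lie on the same path as $v$. So only a hop from $s$ can jump over $v$. If it is regular, any jumping hop is regular and lies on the other path of its pair. Since $u<v\le c$, that path leaves $s$ towards a node $\ge c$. Again only a hop from $s$ can jump over $v$, and it does so in at most one of the two slots. In both cases only $e_0$ can be exposed. In particular, all slots are pure if $e_0$ is not an arc.

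Now let the hop be $s\to v$. There are three possibilities.

- If $v=a$, both slots are pure.
- If $v=b$, only $e^0$ can jump over $v$. Both slots are pure when $k\ge1$. When $k=0$, only $X_0$ can be impure, and it can expose only $a\to b$.
- If $v=c$, then $v=\sigma$ and the hop is regular. As in Step 4, at most one slot is impure, and it exposes one arc.

Fix an arc $e=(u\to v)$ with $u\neq s$. Let $\mathcal P$ be the set of blocks in which $e$ is initial. Let $\mathcal Q$ be the set of blocks in which a slot with hop $e_0$ exposes $e$. A block of $\mathcal P$ has $k\ge1$ and $v\le b$, so these sets are disjoint. At most $4+|\mathcal P|+|\mathcal Q|$ slots involve both $e$ and $e_0$. It therefore suffices to find an arc common to all blocks of $\mathcal P\cup\mathcal Q$.

If $\mathcal Q$ is empty, take $e$. If $v=\sigma$, each block of $\mathcal P$ has $b=v$, so take $e_0$.

Finally, suppose that $v<\sigma$ and $\mathcal Q\ne\emptyset$. Every block of $\mathcal Q$ has a short start with $(a,b)=(u,v)$, and so contains $s\to u$. Suppose that some block of $\mathcal P$ does not contain $s\to u$. Exchange its arcs with head $\le u$, which form a path from $s$ to $u$, with the arc $s\to u$ of a block of $\mathcal Q$. The results are again blocks, neither has a short start, and their final arcs are unchanged. This contradicts the choice of the decomposition. So $s\to u$ is a common arc.

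*Step 6: The bundles $O_v$.* Since $\sigma\le\tau$, the bundles in Step 5 consist of all arcs entering their centres. The construction is symmetric under reversal of the arcs and of the order, which exchanges $\sigma$ and $\tau$. The mirror image of Step 5 therefore covers every $O_v$. ∎

**Lemma 6.** *If $d_G\ge3$ and $d'_G=1$, then $2-2r$ is attainable.*

*Proof.* By max-flow min-cut, there is an acyclic flow made of three edge-disjoint paths with loads at most $2$. Some relay has load $2$, since otherwise $d'_G\ge2$. Add a path through a new relay, and split the result into two pairs by (F1). The pair that avoids the new relay visits every relay of load $2$. Give this pair four slots by the two-bit rule of Lemma 5.

The first relay $u$ of load $2$ is reached from $s$ by two internally disjoint paths. One is part of the pair, and the inner relays of the other lie outside the pair. Name the slots $X,Y,Z,W$ as in the table, using the arc of the pair that leaves $u$ and the first arc of the pair's other path.

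Replace the piece from $s$ to $u$ by both paths, giving each of their arcs one slot. On the shorter path, assign $Y,X,Y,\dots$ backwards from $u$. The other path has at least two arcs. Give its first arc whichever of $X,Y$ is still free at $s$. Assign $Z,W,Z,\dots$ to its other arcs, backwards from $u$.

Now $s$ has one hop in each slot, and $u$ still receives in $Y$ and $Z$. Make the mirror-image replacement at the last relay of load $2$. The four slots are then matchings. They carry a flow of value $4$ and use each edge at most twice. Halving gives a feasible point of (1) with $|f|=T=2$, and Lemma 3 applies. ∎

### C. General Case

**Theorem 1.** *Every single-antenna half-duplex network satisfies $d_{RS}(r)=d_{AF}(r)=\Phi_G(r)$. If $d_G\ge3$, then*
$$d_{RS}(r)=d_{AF}(r)=D_G(1-r)+(d_G-D_G)(1-2r)^+.\tag{4}$$

*Proof.* Clearly $d_{RS}\le d_{AF}$. We first prove that $d_{AF}\le\Phi_G$. Fix $0<r'<r$. By linear programming duality, there are $\mu_e\ge0$ with $\sum_e\mu_e=\Phi_G(r')$ such that
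$$|f|-\sum_e\mu_ef(e)\le Tr'\quad\text{whenever }f\text{ is a flow with }(f(e))_e\in T\mathcal M.\tag{5}$$
The event that $|h_e|^2\le P^{-\mu_e}$ for all $e$ has probability $\doteq P^{-\Phi_G(r')}$. Assume that it occurs.

Consider a non-boosting AF scheme with frames of $S$ symbols, and any realization of its modes and coefficients. Its end-to-end matrix $\mathbf F$ is the path matrix of an acyclic digraph with one vertex for each node and time. By the Lindström–Gessel–Viennot lemma [16], a $k\times k$ minor of $\mathbf F$ is a signed sum of the weights of systems of $k$ vertex-disjoint paths.

Such a system uses a matching of $G$ at each time. It therefore projects to a flow of value $k$ in $S\mathcal M$. By (5), $P^k$ times the squared modulus of the minor is $O(P^{Sr'})$.

The noise covariance is at least $\mathbf I$. By the Cauchy–Binet formula, the mutual information per frame is at most
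$$\log\det(\mathbf I+SP\,\mathbf F\mathbf F^H)\le Sr'\log P+O(1).$$
So outage occurs for large $P$, and $d_{AF}(r)\le\Phi_G(r')$. Since $\Phi_G$ is continuous, $d_{AF}(r)\le\Phi_G(r)$.

If $d_G\le2$, every feasible flow of (1) has value at most $2$. The maximum is reached at a rational vertex, so Lemmas 1 and 3 give $d_{RS}\ge\Phi_G$.

Let $d_G\ge3$. A feasible point of (1) has $|f|\le d_G$, $|f|\le T$, and loads at most $T/2$. Hence $|f|-T/2\le\min\{d'_G,d_G/2\}=D_G/2$. For $r\le1/2$,
$$|f|-Tr=(1-2r)|f|+2r\big(|f|-\tfrac T2\big)\le(1-2r)d_G+rD_G .$$
For $r\ge1/2$,
$$|f|-Tr=(2-2r)\big(|f|-\tfrac T2\big)+(2r-1)(|f|-T)\le D_G(1-r).$$
Thus $\Phi_G$ is at most the right side of (4). It remains to achieve that curve.

The line $D_G-D_Gr$ is attainable by Lemma 5 if $D_G\ge3$, and by Lemma 6 if $D_G=2$. The only other possible value is $D_G=0$. This settles $r\ge1/2$, and all $r$ when $D_G=d_G$.

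Suppose that $D_G<d_G$, and put $D=2(d_G-d'_G)>d_G$. Add $D-d_G$ new relays, each adjacent only to $s$ and $t$. The new graph has minimum cut $D$. Deleting an old relay leaves a minimum cut of at least $d'_G+D-d_G=D/2$, and deleting a new one leaves $D-1$. Lemma 5 gives an $n$-good schedule with $Dn$ paths and $Dn$ slots.

Delete the new relays and their hops, moving $\tau$ to the next remaining node if necessary. Each new relay carried at most $n$ paths, so at least $d_Gn$ paths remain. Hence $d_G-Dr$ is attainable in $G$. This is the right side of (4) for $r\le1/2$. ∎

*Remark 1.* A path is a union of two matchings, so Theorem 1 gives $d_{RS}(r)\ge d_G(1-2r)^+$ in every network. The factor $l_G$ of [4, Theorem 1] is thus replaced by $2$.

*Remark 2.* The hypothesis $d_G\ge3$ in (4) cannot be dropped. For one relay with a direct link, $D_G=2$, but (1) gives the curve $(1-r)+(1-2r)^+$ of [2].

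## V. Optimality Among All Schemes

### A. Single-Transmitter Scenario

A *mode* $m$ specifies which relays transmit and which listen. For a node set $A$ with $s\in A$ and $t\notin A$, let $\mathbf H_{A,m}$ be the matrix from the transmitting nodes in $A$ to the listening nodes outside $A$. For a distribution $\pi$ on modes, put
$$C_\pi(A)=\sum_m\pi_m\log\det(\mathbf I+P\,\mathbf H_{A,m}\mathbf H_{A,m}^H).$$

We use two known results. First, for fixed gains known to all nodes, the capacity is at most $\max_\pi\min_AC_\pi(A)$ plus a constant that depends only on $K$ [17, Theorem 2.3 and Section VI]. Second, for each fixed $\pi$, QMF achieves the outage exponent of $\min_AC_\pi(A)$ [6], [7].

Let $\Delta$ be the smaller of the degrees of $s$ and $t$. The cuts at the terminals give the MISO bound $d_{opt}(r)\le\Delta(1-r)$.

**Theorem 2.** *Consider a single-antenna half-duplex network. In each statement below, the line is required to be achieved for all $0<r<1$.*

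*(i) If $d_G\ge3$, the line $D(1-r)$ is achievable by some scheme if and only if $D\le D_G$, and then the RS scheme achieves it. In particular, $d_G(1-r)$ is achievable if and only if $d'_G\ge d_G/2$.*

*(ii) If $d_G=2$, the line $2(1-r)$ is achievable if and only if there is a direct link or $\mathcal M$ contains a flow of value $1$. If $d_G=1$, the line $1-r$ is achievable if and only if there is a direct link.*

*(iii) If $\Delta\ge3$, then $d_{opt}(r)=\Delta(1-r)$ if and only if $d_G=\Delta$ and $d'_G\ge\Delta/2$. In that case the RS scheme is optimum.*

*All the conditions remain necessary when every node knows all the gains.*

*Proof.* We first show that, in every network, achieving $D(1-r)$ requires $D\le D_G$. For $F\subseteq E$, let $\mathcal E_F$ be the event that $|h_e|^2\le1/P$ on $F$ and $|h_e|^2\le1$ elsewhere. Its probability is $\doteq P^{-|F|}$.

If $F$ is a minimum cut, the capacity on $\mathcal E_F$ is bounded. Thus $D(1-r)\le d_G$ for all $r>0$, and so $D\le d_G$.

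Next, let $v$ be a relay, and let $F$ be a minimum cut of $G-v$ with transmitter side $A$. If $v$ listens with probability $q$ under $\pi$, then on $\mathcal E_F$,
$$C_\pi(A)\le q\log P+O(1),\qquad C_\pi(A\cup\{v\})\le(1-q)\log P+O(1).$$
The capacity is therefore at most $\frac12\log P+O(1)$, and
$$d_{opt}(r)\le d'_G\quad\text{for }r>1/2.\tag{6}$$
Letting $r\downarrow1/2$ gives $D\le2d'_G$. Together with Theorem 1 and the MISO bound, this proves (i) and (iii).

Let $d_G=1$. A direct link achieves $1-r$. Without one, the cut edge has a relay as an end, so $d'_G=0$ and the line is not achievable.

Let $d_G=2$, and suppose that there is a direct link. Take one other $s$–$t$ path and silence the relays outside it. Use two equally likely modes, which activate its odd and its even edges respectively. Each cut contains the direct link and a forward edge $e$ of this path, so
$$C_\pi(A)\ge\tfrac12\log(1+P|h_{\{s,t\}}|^2)+\tfrac12\log(1+P|h_e|^2).$$
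Hence QMF achieves $2(1-r)$. This is the argument of [6] for one relay.

Finally, let $d_G=2$ with no direct link. Suppose that $\mathcal M$ contains a flow $f$ of value $1$, which we take acyclic. Every edge meets a relay, so $f(e)\le1/2$. Then $(2f,2)$ is feasible in (1), and the RS scheme achieves $2(1-r)$.

Conversely, suppose that $2(1-r)$ is achievable. The rank of $\mathbf H_{A,m}$ is at most the size $\nu(A,m)$ of a largest matching among its edges. The event $\mathcal E_\emptyset$ has constant probability, while the diversity gain is positive for all $r<1$. So some $\pi$ satisfies $\sum_m\pi_m\nu(A,m)\ge1$ for all $A$.

Form an auxiliary network on $V$ together with nodes $(v,m)$. It has an arc $v\to(v,m)$ of capacity $\pi_m$ if $v$ transmits in mode $m$, and an arc $(v,m)\to v$ of capacity $\pi_m$ if $v$ listens. It has an arc $(u,m)\to(v,m)$ of infinite capacity if $\{u,v\}\in E$, $u$ transmits and $v$ listens.

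A finite cut of this network whose transmitter side meets $V$ in $A$ gives, for each $m$, a vertex cover of the edges of $\mathbf H_{A,m}$. Its capacity is thus at least $1$, so a flow of value $1$ exists. The part of this flow in mode $m$ is $\pi_m$ times a fractional matching of a bipartite graph, and therefore lies in $\pi_m\mathcal M$. Hence the projection of the flow on $G$ lies in $\mathcal M$. ∎

*Remark 3.* The condition $d'_G\ge d_G/2$ holds for the families of [4] and [5] with parallel paths or fully connected layers. It also holds whenever all relays have degree at most $d_G$, since a relay of degree $\delta$ lies on at most $\delta/2$ edge-disjoint paths. For example, every $k$-regular $k$-edge-connected network with $k\ge3$ has optimum DMT $k(1-r)$ between any two nodes.

*Remark 4.* The five-cycle with nonadjacent terminals has $d_G=2$ and $d'_G=1$. If a flow in $\mathcal M$ sends $x$ on its two-hop path and $y$ on its three-hop path, then $x\le1/2$ and $2x+3y\le2$. So $x+y\le5/6$, and no scheme achieves $2(1-r)$. The threshold $3$ in part (i) is therefore sharp.

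### B. Multiple-Access Scenario

Consider $M$ transmitters with independent messages and multiplexing gains $r_1,\dots,r_M$. They never listen, and none is adjacent to $t$. The graph is otherwise arbitrary. Let $G_m$ be the network obtained by deleting all transmitters except the $m$th.

**Theorem 3.** *Suppose that $t$ has degree $\Delta\ge3$. The optimum DMT equals $\Delta(1-\sum_mr_m)^+$ for all nonzero rate tuples if and only if $d_{G_m}=\Delta$ and $d'_{G_m}\ge\Delta/2$ for every $m$. In that case it is achieved by time-sharing RS schemes.*

*Proof.* Put $R=\sum_mr_m$. The cut at $t$ gives the upper-bound $\Delta(1-R)^+$.

Suppose that the conditions hold and that $R<1$. Give transmitter $m$ the fraction $r_m/R$ of the block, during which it uses the RS scheme on $G_m$ at multiplexing gain $R$. Theorem 1 and the union bound give the diversity gain $\Delta(1-R)$.

Conversely, set all rates except $r_m$ to zero. Reveal the gains and the signals of the other transmitters to all nodes, which can then subtract these signals. The line $\Delta(1-r_m)$ is then achievable in $G_m$ with global channel knowledge. The first part of the proof of Theorem 2 gives $D_{G_m}\ge\Delta$. Since $d_{G_m}\le\Delta$, the conditions follow. ∎

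## VI. Conclusion

We have determined the single-antenna half-duplex networks in which the line $d_G(1-r)$ is achievable. For $d_G\ge3$, the only obstruction is a relay whose deletion reduces the minimum cut by more than half. Interference, path lengths and their parities cause no further loss, and the retimed RS scheme suffices. We have also found the exact DMT of non-boosting AF relaying in every such network, in closed form when $d_G\ge3$.

When the MISO bound is not achievable, we have not determined the whole curve $d_{opt}$. It can exceed the AF curve, as dynamic decode-and-forward does for a single relay [4, Theorem 6]. AF with signal boosting and networks with multiple-antenna nodes are also outside the scope of Theorem 1.
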